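\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\orb}{\mathcal S(E)}
\newcommand{\lie}{\mathfrak g_E}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathcal Z}
\newcommand{\U}{\mathcal U}

\title{\sc Orbits of conditional expectations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E:M\to N$ be a faithful normal conditional expectation between von Neumann algebras. Argerami and Stojanoff proved that the similarity orbit $\orb$ is a complex analytic homogeneous space, that it is reductive when $N$ is finite, and that it is reductive for every expectation on $M$ exactly when $M$ is finite. We give a short proof of these statements. It takes place in the Lie algebra, uses no modular theory, and needs no separability assumption. The same argument determines which individual orbits are reductive.
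\end{abstract}

\section{Introduction.}

Let $M$ be a von Neumann algebra. We write $G_M$, $\U_M$ and $\Z(M)$ for its invertible group, its unitary group and its center, and $\mathcal E(M)$ for the set of faithful normal conditional expectations of $M$ onto von Neumann subalgebras. Put $\Ad g\,(m)=gmg^{-1}$ and $\ad x\,(m)=[x,m]=xm-mx$. The group $G_M$ acts on the bounded operators on $M$ by
\[
L_g(T)=\Ad g\circ T\circ \Ad g^{-1}.
\]
For $E\in\mathcal E(M)$ with range $N$, the similarity orbit and the isotropy group are
\[
\orb=\{L_g(E):g\in G_M\},\qquad I_E=\{g\in G_M:L_g(E)=E\}.
\]
The orbit carries the quotient topology defined by $\Pi_E(g)=L_g(E)$. The centralizer of $E$ is
\[
M_E=\{a\in N'\cap M: E(am)=E(ma)\ \text{for all } m\in M\}.
\]

The geometry of these orbits was first studied in \cite{AnS}, \cite{ALRS} and \cite{LR}, under restrictions on the index of $E$ or on $N'\cap M$. Argerami and Stojanoff \cite{AS} removed the restrictions. Their main theorem has three parts (Theorem 4.8, Proposition 4.13 and Theorem 4.17 of \cite{AS}).
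\begin{enumerate}
\item The orbit $\orb$ is a complex analytic manifold, and $\Pi_E$ is a submersion and a principal bundle.
\item If $N$ is finite, then $\orb$ is a Homogeneous Reductive Space (HRS), with a horizontal space that does not depend on the choice of a trace.
\item The algebra $M$ is finite if and only if $\orb$ admits a HRS structure for every $E\in\mathcal E(M)$.
\end{enumerate}
They work with separable predual, and begin by finding the identity component of $I_E$. Next they use the modular group and Takesaki's theorem \cite{T} to build an expectation $F$ onto $M_E$ that commutes with $E$. Norm estimates involving $F$ give a chart for $I_E$. For finite $N$, they prove that $F$ is equivariant by splitting the elements of $I_E$ through the polar decomposition. For the converse, they extract a tracial projection from the matrix entries of an equivariant one.

\medskip
We prove the three parts for arbitrary $M$, without these steps. In section 2, one equation gives the Lie algebra of $I_E$ and the logarithmic series gives the chart. In section 3, the Hahn--Banach theorem gives a complement for the Lie algebra (Theorem \ref{estructura}). When $N$ is finite, this complement has a description that mentions only $E$ and commutators, so its invariance is automatic (Proposition \ref{finite}). The converse comes from a commutator identity (Proposition \ref{obstruction} and Theorem \ref{main}). Apart from basic facts on projections and traces, we quote only the quotient theorem for Banach--Lie groups and Dixmier's approximation theorem.

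The argument also gives a criterion for a single orbit to be reductive (Corollary \ref{criterion}), which we have not found in the literature. Two closing remarks treat uniqueness and the unitary orbit. The computation of fundamental groups in \cite[Theorem 2.6]{AS} is a separate result, and we do not consider it.

\medskip
Several ideas are borrowed. The use of the logarithm is a simple case of the theorem of Harris and Kaup \cite{HK} on algebraic subgroups, a standard tool for orbits in operator algebras; see \cite{BP}, and see \cite{BG} for later work involving $\orb$. Lemma \ref{RN} adapts the separation proof of Sakai's linear Radon--Nikodym theorem \cite[1.24.4]{S}. The expectation that underlies it is well known, and \cite{BL} has much more general versions. The space $N+M_E$, the test expectation in Theorem \ref{main}, and the idea of halving a projection to get an obstruction all come from \cite{AS}. No result of \cite{AS} is used in the proofs.

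\section{The isotropy group.}

Fix $E\in\mathcal E(M)$ and let $N=E(M)$. Since $E$ is a normal positive $N$-bimodule map, $M_E$ is a von Neumann algebra and
\begin{equation}\label{center}
E(M_E)\subseteq \Z(N)\subseteq \Z(M_E).
\end{equation}
The closed subgroup $I_E$ consists of those $g$ for which $\Ad g$ commutes with $E$. Accordingly, consider the closed subspace
\[
\lie=\{x\in M:\ad x\ \text{commutes with}\ E\}.
\]

\begin{pro}\label{lie}
Let $E\in\mathcal E(M)$. Then
\begin{enumerate}
\item $\lie=N+M_E$ and $\lie\cap\ker E\subseteq M_E$.
\item If $\|x\|<1/4$, then $e^x\in I_E$ if and only if $x\in\lie$.
\end{enumerate}
\end{pro}

\begin{proof}
1. An element $x$ lies in $\lie$ when
\begin{equation}\label{eq}
[x,E(m)]=E([x,m])\quad\text{for all } m\in M.
\end{equation}
This holds for $x\in N$ by the bimodule property, and for $x\in M_E$ because both sides are zero. If $x\in\lie\cap\ker E$, applying $E$ to (\ref{eq}) gives $E([x,m])=[E(x),E(m)]=0$. So both sides of (\ref{eq}) vanish, which says that $x\in M_E$. Any $x\in\lie$ is therefore the sum of $E(x)\in N$ and $x-E(x)\in M_E$.

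2. We have $\Ad e^x=e^{\ad x}$ and $\|\ad x\|<1/2<\log 2$. Hence
\[
\ad x=-\sum_{k\ge1}\frac1k\,(\mathrm{id}-\Ad e^x)^k .
\]
Each of $\ad x$ and $\Ad e^x$ is thus a norm limit of polynomials in the other, so one commutes with $E$ if and only if the other does.
\end{proof}

\section{Differential geometry of $\orb$.}

\subsection{Differentiable Structure.}

We use the quotient theorem in the following form; see \cite[Chapter III, \S1]{B} or \cite[Theorem 8.19]{U}.

\begin{teo}\label{quotient}
Let $G$ be a real or complex analytic Banach--Lie group, $H$ a closed subgroup, and $X$ a closed complemented subspace of the Lie algebra of $G$. Suppose that, for all $x$ near $0$, $\exp x\in H$ if and only if $x\in X$. Then $H$ is a Lie subgroup with Lie algebra $X$, and $G/H$ has a unique analytic manifold structure for which $G\to G/H$ is a submersion. This map is a principal $H$-bundle, and $G$ acts analytically on $G/H$.
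\end{teo}

By Proposition \ref{lie}, all that is missing is a closed complement for $\lie$.

\begin{lem}\label{RN}
Let $\varphi$ be a normal state of $N$, let $\psi=\varphi\circ E$, and let $x\in M$. There is $h\in M_E$ with $\|h\|\le\|x\|$ and
\[
\psi(ha)=\psi(xa)\quad\text{for all } a\in M_E .
\]
\end{lem}

\begin{proof}
We may assume $\|x\|=1$. The unit ball of $M_E$ is ultraweakly compact, so the functionals $\psi(h\,\cdot)$, with $h$ in this ball, form a weak$^*$ compact convex subset of the dual of $M_E$. Suppose that $\psi(x\,\cdot)$ is not among them. By the Hahn--Banach theorem, some $a\in M_E$ satisfies $\operatorname{Re}\psi(xa)>\operatorname{Re}\psi(ha)$ for every $h$ in the ball. Let $a=u|a|$ be its polar decomposition. Since $|a|^{1/2}\in M_E$,
\[
|\psi(xa)|=|\psi(|a|^{1/2}xu|a|^{1/2})|\le\psi(|a|)=\psi(u^*a).
\]
Taking $h=u^*$ gives a contradiction.
\end{proof}

Call a family $\Phi=\{\varphi_j\}$ of normal states of $N$ \emph{admissible} if the supports $z_j\in\Z(N)$ of the restrictions $\varphi_j|_{\Z(N)}$ are pairwise orthogonal and have sum $1$. Every nonzero central projection carries a normal state, which can be taken tracial if $N$ is finite \cite[8.2.8]{KR}. So a maximality argument gives an admissible family, consisting of traces if $N$ is finite. (With separable predual, one faithful state is enough.) For such a family, $\varphi_j(z_jn)=\varphi_j(n)$ for $n\in N$, and
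\begin{equation}\label{faithful}
c\in\Z(N)^+,\quad \varphi_j(c)=0\ \text{for all } j\quad\Longrightarrow\quad c=0 .
\end{equation}

\begin{pro}\label{complement}
If $\Phi$ is admissible, then $M=\lie\oplus\K_\Phi$, where $\K_\Phi$ is the closed subspace
\[
\K_\Phi=\{x\in\ker E:\varphi_j(E(xa))=0\ \text{for all } j \text{ and all } a\in M_E\}.
\]
\end{pro}

\begin{proof}
Let $x\in\ker E$, and let $h_j$ be given by Lemma \ref{RN} for $\varphi_j$. By (\ref{center}), $h=\sum_j z_jh_j$ is an element of $M_E$, and
\[
\varphi_j(E(ha))=\varphi_j(E(h_ja))=\varphi_j(E(xa))\quad\text{for all } j \text{ and all } a\in M_E.
\]
For $a=E(h)^*\in\Z(N)$ this reads $\varphi_j(E(h)E(h)^*)=0$, so $E(h)=0$ by (\ref{faithful}). Hence $x-h\in\K_\Phi$. It follows that $M=N+\ker E=\lie+\K_\Phi$.

If $x\in\lie\cap\K_\Phi$, then $x\in M_E$ by Proposition \ref{lie}. Taking $a=x^*$ and using (\ref{center}) and (\ref{faithful}), we get $E(xx^*)=0$. As $E$ is faithful, $x=0$.
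\end{proof}

\begin{teo}\label{estructura}
Let $M$ be a von Neumann algebra and $E\in\mathcal E(M)$. Then $I_E$ is a Lie subgroup of $G_M$ with Lie algebra $N+M_E$. The orbit $\orb$ has a unique complex analytic manifold structure for which $\Pi_E$ is a submersion. The action of $G_M$ is analytic, and $\Pi_E$ is a principal bundle with structure group $I_E$.
\end{teo}

\begin{proof}
Propositions \ref{lie} and \ref{complement} are the hypotheses of Theorem \ref{quotient} for $G=G_M$, $H=I_E$ and $X=\lie$.
\end{proof}

\subsection{Reductive Structure.}

\begin{fed}
A \emph{HRS structure} on the homogeneous space $\orb$ assigns to each point $\rho$ a closed subspace $H_\rho\subseteq M$, called horizontal. This subspace must complement the Lie algebra of the isotropy group $I_\rho$ and be invariant under $\Ad I_\rho$. The projection onto $H_\rho$ along that Lie algebra must depend smoothly on $\rho$.
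\end{fed}

Such a structure exists if and only if \emph{$\lie$ has a closed complement $\K$ invariant under $\Ad I_E$}. Indeed, given $\K$, put $H_{L_g(E)}=g\K g^{-1}$. If $D$ is the projection onto $\K$ along $\lie$, then the projection at $L_g(E)$ is $L_g(D)$. It is analytic in $g$ and constant on the cosets $gI_E$, so it is analytic on $\orb$ because $\Pi_E$ is a submersion.

Let $C_N$ be the norm closed linear span of the commutators of elements of $N$, and define
\begin{equation}\label{horizontal}
\K_E=\{x\in\ker E:E(xM_E)\subseteq C_N\}.
\end{equation}
For $g\in I_E$, the bounded automorphism $\Ad g$ commutes with $E$. It therefore maps each of $N$, $\ker E$, $M_E$ and $C_N$ onto itself. So \emph{$\K_E$ is invariant under $\Ad I_E$}, whatever $N$ is.

Dixmier's approximation theorem \cite[8.3.5]{KR} says that, for every element $n$ of a von Neumann algebra $N$, the norm closed convex hull of $\{unu^*:u\in\U_N\}$ meets $\Z(N)$. Since $n-unu^*=[u^*,un]$, it gives
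\begin{equation}\label{dixmier}
N=\Z(N)+C_N .
\end{equation}

\begin{pro}\label{finite}
If $N$ is finite, then $\K_\Phi=\K_E$ for every admissible family $\Phi$ of tracial states. Consequently $\orb$ is a HRS with horizontal space $\K_E$ at $E$.
\end{pro}

\begin{proof}
Tracial states vanish on $C_N$, so $\K_E\subseteq\K_\Phi$. Conversely, let $x\in\K_\Phi$ and $a\in M_E$. Write $E(xa)=c+d$ with $c\in\Z(N)$ and $d\in C_N$. Since $ac^*\in M_E$ and $dc^*\in C_N$,
\[
0=\varphi_j(E(xac^*))=\varphi_j(cc^*)+\varphi_j(dc^*)=\varphi_j(cc^*)\quad\text{for all } j.
\]
By (\ref{faithful}), $c=0$. Thus $x\in\K_E$. By Proposition \ref{complement}, the invariant subspace $\K_E$ is a closed complement for $\lie$.
\end{proof}

\begin{pro}\label{obstruction}
If $\orb$ admits a HRS structure and $p$ is a properly infinite projection of $N$, then $pM_E\subseteq N$.
\end{pro}

\begin{proof}
Let $\K$ be the horizontal space at $E$. For $n\in N$ and $k\in\K$ we have $e^{tn}\in I_E$, so $e^{tn}ke^{-tn}\in\K$. Differentiating at $t=0$ gives $[n,k]\in\K$. Also $[N,\lie]=[N,N+M_E]\subseteq N$. As $M=\lie\oplus\K$, we obtain
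\[
[N,M]\subseteq N+\K .
\]
By the halving lemma \cite[6.3.3]{KR} there are $v_1,v_2\in N$ with $v_1^*v_1=v_2^*v_2=p=v_1v_1^*+v_2v_2^*$. Any $a\in M_E$ commutes with them, so
\[
pa=[v_1^*,v_1a]+[v_2^*,v_2a]\in(N+\K)\cap\lie=N .\qedhere
\]
\end{proof}

\begin{teo}\label{main}
For a von Neumann algebra $M$, the following are equivalent:
\begin{enumerate}
\item For every $E\in\mathcal E(M)$, the orbit $\orb$ admits a HRS structure under the action of $G_M$.
\item $M$ is finite.
\end{enumerate}
\end{teo}

\begin{proof}
If $M$ is finite, so is the range of every $E$, and Proposition \ref{finite} applies.

If $M$ is not finite, it has a nonzero properly infinite central projection. Halving this projection, we can write $M=(Q\otimes M_2(\mathbb C))\oplus R$ with $Q\ne0$ properly infinite. Let $\tr$ be the normalized trace of $M_2(\mathbb C)$, and take
\[
E=(\mathrm{id}\otimes\tr)\oplus\mathrm{id},\qquad N=(Q\otimes1)\oplus R .
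\]
The projection $p=(1\otimes 1)\oplus0$ is properly infinite in $N$, and $(1\otimes e_{12})\oplus 0$ belongs to $pM_E$ but not to $N$. By Proposition \ref{obstruction}, $\orb$ has no HRS structure.
\end{proof}

This completes the proof of the three statements in the Introduction. The obstruction of Proposition \ref{obstruction} turns out to be the only one.

\begin{cor}\label{criterion}
Let $E\in\mathcal E(M)$, and let $p\in\Z(N)$ be the projection such that $pN$ is properly infinite or zero and $(1-p)N$ is finite. Then $\orb$ admits a HRS structure if and only if $pM_E\subseteq N$. In that case $\K_E$ is a horizontal space.
\end{cor}

\begin{proof}
Necessity is Proposition \ref{obstruction}. Assume $pM_E\subseteq N$. Choose an admissible $\Phi$ such that each $z_j$ lies under $p$ or under $1-p$, with $\varphi_j$ tracial in the second case. For $x\in\ker E$ and $a\in M_E$,
\[
pE(xa)=E(x\,pa)=E(x)\,pa=0 .
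\]
So the states with $z_j\le p$ impose no condition in the definition of $\K_\Phi$, and $\K_E\subseteq\K_\Phi$ as before. For the reverse inclusion, multiply the decomposition $E(xa)=c+d$ by $1-p$, so that $pc=0$. Then $\varphi_j(cc^*)=0$ trivially when $z_j\le p$, and by the proof of Proposition \ref{finite} for the other $j$. Hence $c=0$, and $\K_\Phi=\K_E$.
\end{proof}

\begin{rem}
The horizontal space in \cite{AS} is $\ker E\cap\ker F$. Here $F$ is the expectation onto $M_E$ that preserves $\psi=\varphi\circ E$, for a faithful normal tracial state $\varphi$ of $N$. Since $\psi(xa)=\psi(F(x)a)$ for $a\in M_E$, this space is $\K_{\{\varphi\}}=\K_E$. So the two constructions give the same reductive structure.

The uniqueness proved in \cite[Proposition 4.13]{AS} is the independence of this structure from $\varphi$, which is visible in (\ref{horizontal}). Uniqueness among all invariant complements is false. For example, let $M=M_2(\mathbb C)\oplus M_2(\mathbb C)$ and $E(b,c)=\frac12(b+c,b+c)$. Then $\lie=\{(b,c):b-c\in\mathbb C1\}$. The elements of $I_E$ normalize $N$, so they have the form $(g,\mu g)$ with $\mu$ a scalar. Hence $\{(\lambda b,(\lambda+1)b):\tr b=0\}$ is an invariant complement for every $\lambda\in\mathbb C$.
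\end{rem}

\begin{rem}
The results hold, with real analytic structures, for the unitary orbit $\U(E)\simeq\U_M/\mathcal N_E$, where $\mathcal N_E=I_E\cap\U_M$. Indeed, $\lie$ and $\K_\Phi$ are selfadjoint, the latter because $\psi(x^*a)=\overline{\psi(xa^*)}$ for $a\in M_E$ and $\psi=\varphi_j\circ E$. So their skew-adjoint parts decompose the Lie algebra of $\U_M$, and the existence proofs apply. Conversely, a horizontal space $\K_0$ for $\U(E)$ gives a complement $\K=\K_0+i\K_0$ of $\lie$ with $[N,\K]\subseteq\K$. This is all that Proposition \ref{obstruction} uses.

One also recovers the covering of \cite[Theorem 2.3]{AS}. The group $\mathcal H_E=\U_N\,\U_{M_E}\subseteq\mathcal N_E$ is connected. It contains $e^x=e^{E(x)}e^{x-E(x)}$ for every skew-adjoint $x\in\lie$. By Proposition \ref{lie} it is open in $\mathcal N_E$, hence it is the identity component, as was first shown in \cite{AS0}. Dividing the principal bundle $\U_M\to\U(E)$ by $\mathcal H_E$ shows that $\U_M/\mathcal H_E\to\U(E)$ is a connected regular covering, whose group is the Weyl group $\mathcal N_E/\mathcal H_E$.
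\end{rem}

\noindent AMS Classification Numbers: 46L10, 22E65, 58B25.

\end{document}
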